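\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oo}{\overline\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}_N}
\newcommand{\MP}{\textbf{MP}}

\title{\bf A short proof of the eigenvalue criterion for the Maximum Principle
for degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berestycki, Capuzzo Dolcetta, Porretta and Rossi proved that a homogeneous
degenerate elliptic operator satisfies the Maximum Principle in a bounded domain
exactly when a generalized principal eigenvalue $\mu_1$ is positive. We give a
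simpler proof under the same hypotheses. The main implication, from the Maximum
Principle to $\mu_1>0$, is obtained from one infimum of smooth functions and
the compactness of the closed domain. It involves no auxiliary equation and no
passage to the limit, and it quotes no theorem on viscosity solutions.
\end{abstract}


\section{Introduction}\label{sec:intro}

The subject of this note is the theorem of H.~Berestycki, I.~Capuzzo Dolcetta,
A.~Porretta and L.~Rossi \cite{BCPR} relating the Maximum Principle to the sign
of a generalized principal eigenvalue, for operators whose ellipticity may
degenerate in any way. Our purpose is to prove it, in full generality, by a
shorter and more elementary argument.

\medskip

We fix a bounded domain $\Om\subset\R^N$, with arbitrary boundary, an open set
$\cO\supset\oo$ and a continuous function
$F:\cO\times\R\times\R^N\times\cS\to\R$, where $\cS$ stands for the symmetric
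$N\times N$ matrices. We abbreviate $F(x,\psi(x),D\psi(x),D^2\psi(x))$ to
$F[\psi](x)$. The real-valued upper and lower semicontinuous functions on a set
$E$ form the classes $USC(E)$ and $LSC(E)$.

A function $\psi\in C^2(\R^N)$ {\em touches} $u:E\to\R$ {\em from above} at
$\xi\in E$ if $\psi(\xi)=u(\xi)$ and $\psi\geq u$ at all points of $E$ near $\xi$.
Touching from below is defined symmetrically. If $E$ is compact and $u\in USC(E)$,
adding a large multiple of $|x-\xi|^4$ to $\psi$ gives $\psi>u$ on all of
$E\setminus\{\xi\}$ without changing $F[\psi](\xi)$. Local and global contact are
therefore interchangeable in the next definition.

\begin{definition}\label{def:MP}
A function $u\in USC(\oo)$ is a (viscosity) {\em subsolution} of
\begin{equation}\label{eq:DP}
F[u]=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
if, whenever $\psi$ touches $u$ from above at $\xi\in\oo$,
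$$
F[\psi](\xi)\leq0\ \text{ if }\xi\in\Om,\qquad
\min\big(u(\xi),F[\psi](\xi)\big)\leq0\ \text{ if }\xi\in\partial\Om.
$$
We say that $F$ satisfies the {\em Maximum Principle} (\MP) in $\Om$ if no
subsolution of \eqref{eq:DP} takes a positive value in $\oo$.
\end{definition}

The boundary condition is the relaxed one of \cite[Section 7]{user}, as in
\cite{BCPR}.\footnote{The arXiv version of \cite{BCPR}, whose numbering we follow,
prints $\max$ for $\min$ in this condition. Its proofs and examples use $\min$, as
does \cite{user}, to which it refers for the definition.}
In particular, $F[\psi](\xi)\leq0$ at every contact point where $u(\xi)>0$,
whether or not it lies on $\partial\Om$.

\medskip

Let us recall where the problem comes from. For uniformly elliptic linear
operators in general bounded domains, H.~Berestycki, L.~Nirenberg and
S.~R.~S.~Varadhan \cite{BNV} defined the principal eigenvalue through positive
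supersolutions, and showed that its sign governs the Maximum Principle.
I.~Birindelli and F.~Demengel \cite{BD06,BD07} carried this approach over to
homogeneous fully nonlinear operators of $p$-Laplacian type. More background can
be found in \cite{CD}. Examples in \cite{BCPR} show that, for general degenerate
operators, positive supersolutions in $\Om$ no longer give the right threshold.
The remedy found there is to use supersolutions in a neighbourhood of $\oo$.

\begin{definition}[\cite{BCPR}]\label{def:mu}
Let $F$ be homogeneous of degree $\alpha>0$, as in (H2) below. Then $\mu_1(F,\Om)$
is the supremum of the $\lambda\in\R$ for which there are an open set $\Om'$, with
$\oo\subset\Om'\subset\cO$, and a function $\phi\in LSC(\Om')$ such that
\begin{equation}\label{eq:super}
\phi>0,\qquad F[\phi]\geq\lambda\phi^\alpha\qquad\text{in }\Om'.
\end{equation}
The last inequality means that $F[\chi](x)\geq\lambda\phi(x)^\alpha$ whenever
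$\chi$ touches $\phi$ from below at $x\in\Om'$.
\end{definition}

Requiring $\Om'$ to be connected would change nothing, since one can pass to the
component containing $\oo$.


\subsection{Hypotheses and main result}

The hypotheses are those of \cite{BCPR}.
\begin{itemize}
\item[(H1)] $F(x,r,p,X)\leq F(x,r,p,Y)$ whenever $X\geq Y$.
\item[(H2)] There is $\alpha>0$ such that
$F(x,\tau r,\tau p,\tau X)=\tau^\alpha F(x,r,p,X)$ for all $\tau\geq0$.
\item[(H3)] $F$ is continuous in $r$, uniformly in
$(x,p,X)\in\cO\times\R^N\times\cS$.
\item[(H4)] For each $R>0$ there is $\omega\in C([0,+\infty))$, $\omega(0)=0$,
such that
$$
F(y,r,\sigma(x-y),Y)-F(x,r,\sigma(x-y),X)\leq\omega(\sigma|x-y|^2+|x-y|)
$$
for all $x,y\in\cO$, $|r|\leq R$, $\sigma>0$ and $X,Y\in\cS$ with
\begin{equation}\label{eq:XY}
-3\sigma\begin{pmatrix}I&0\\0&I\end{pmatrix}
\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}
\leq3\sigma\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
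\end{equation}
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.3]{BCPR}}]\label{thm:main}
Let (H1)--(H4) hold. Then \MP\ holds for $F$ in $\Om$ if and only if
$\mu_1(F,\Om)>0$.
\end{theorem}

A few comments will explain what is simplified. The only earlier proof known to
us is the one in \cite{BCPR}, and most of it goes into the necessity of
$\mu_1>0$. Following \cite{BD07}, it solves the equations
$F[w]-(\mu_1-\frac1n)w^\alpha=1$ by Perron's method, with semicontinuous
envelopes, in smooth domains shrinking to $\oo$. It then shows that the solutions
blow up, renormalizes, takes a half-relaxed limit, applies the stability theorem,
and finally checks the boundary condition.

We use none of these steps. We consider minima of the constant $1$ and finitely
many smooth functions, each of which is a positive strict supersolution wherever
it realizes the minimum. The infimum of this class is a subsolution, by an
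argument that does not distinguish boundary points from interior ones. Under \MP\
the infimum is zero. By compactness, one member of the class is then below $1$
throughout $\oo$, and it is the supersolution required by Definition~\ref{def:mu}.
Only (H1) and (H2) are needed for this.

The idea of lowering a supersolution by means of a test function is the ``bump''
step of H.~Ishii's version of Perron's method \cite{Ishii}; see also
\cite[Lemma 4.4]{user}. Performing it in a class of continuous functions closed
under minima, with the help of a Dini-type argument, is a device we take from the
stochastic Perron method of E.~Bayraktar and M.~S\^{\i}rbu \cite[Lemma 2.4]{BS}.
Our contribution is the choice of the class, and the observation that with this
choice the bump step is the whole proof.

For the sufficiency of $\mu_1>0$ we claim no new idea. As in \cite{BCPR}, we
double the variables; the only saving is that the subsolution need not be extended
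outside $\oo$. This part uses the Crandall--Ishii lemma, which \cite{BCPR} also
uses, and which is the only result we quote.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:finite} records a by-product.


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We deal first with sufficiency. The Crandall--Ishii lemma is used in the following
form, which is \cite[Theorem 3.2]{user} for the penalization
$\frac\sigma2|x-y|^2$ and the choice $\varepsilon=1/\sigma$.

\begin{lemma}[Crandall--Ishii]\label{lem:CI}
Let $K,Q\subset\R^N$ be compact, $u\in USC(K)$, $\phi\in LSC(Q)$ and $\sigma>0$.
Let $(\hat x,\hat y)$ maximize $u(x)-\phi(y)-\frac\sigma2|x-y|^2$ over $K\times Q$,
and set $p=\sigma(\hat x-\hat y)$. Then there are $X,Y\in\cS$ satisfying
\eqref{eq:XY} such that
$$
(p,X)\in\overline J^{2,+}_Ku(\hat x),\qquad
(p,Y)\in\overline J^{2,-}_Q\phi(\hat y).
$$
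\end{lemma}

The first inclusion says that $(\hat x,u(\hat x),p,X)$ is a limit of quadruples
$(x,\psi(x),D\psi(x),D^2\psi(x))$ in which $\psi$ touches $u$ from above at
$x\in K$. The second says the same for $\phi$, with contact from below in $Q$.

\begin{proposition}\label{pro:suff}
Assume (H1)--(H4). Then $\mu_1(F,\Om)>0$ implies \MP.
\end{proposition}

\begin{proof}
Take $\lambda>0$, $\Om'$ and $\phi$ as in \eqref{eq:super}, and suppose that a
subsolution $u$ of \eqref{eq:DP} is positive somewhere. The upper semicontinuous
function $u^+/\phi$ has a positive maximum on $\oo$. We multiply $\phi$ by this
number, which preserves \eqref{eq:super} by (H2), and obtain
$\max_{\oo}(u-\phi)=0$.

Let $Q\subset\Om'$ be a compact neighbourhood of $\oo$, and let $(x_n,y_n)$
maximize $u(x)-\phi(y)-\frac n2|x-y|^2$ over $\oo\times Q$. The maximum is
nonnegative, so
$$
0\leq\frac n2|x_n-y_n|^2\leq u(x_n)-\phi(y_n)\leq\max_{\oo}u.
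$$
Along a subsequence, $x_n$ and $y_n$ thus have a common limit $z\in\oo$, and
$$
\limsup u(x_n)\leq u(z)\leq\phi(z)\leq\liminf\phi(y_n).
$$
The two displays show that $u(x_n)$ and $\phi(y_n)$ both tend to $r:=\phi(z)>0$,
and that $n|x_n-y_n|^2\to0$.

For large $n$, we have $u(x_n)>0$ and $y_n$ is interior to $Q$. Since $F$ is
continuous, Lemma~\ref{lem:CI} gives $X_n,Y_n$ satisfying \eqref{eq:XY} with
$\sigma=n$ and such that, for $p_n=n(x_n-y_n)$,
$$
F(x_n,u(x_n),p_n,X_n)\leq0,\qquad
F(y_n,\phi(y_n),p_n,Y_n)\geq\lambda\phi(y_n)^\alpha.
$$
By (H3), replacing $u(x_n)$ and $\phi(y_n)$ with $r$ produces errors that tend to
zero. Subtracting and using (H4), we get
$$
\lambda r^\alpha\leq\omega(n|x_n-y_n|^2+|x_n-y_n|)+o(1)\longrightarrow0,
$$
a contradiction.
\end{proof}

We come to the converse, which is the point of this note.

\begin{proposition}\label{pro:nec}
Assume (H1) and (H2). Then \MP\ implies $\mu_1(F,\Om)>0$.
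\end{proposition}

\begin{proof}
For $\psi\in C^2(\R^N)$, consider the open set
$$
P(\psi):=\{x\in\cO\ :\ \psi(x)>0,\ F[\psi](x)>0\}.
$$
By (H2), $P(\theta\psi)=P(\psi)$ for $\theta>0$. Call a function {\em admissible}
if it can be written as $\phi=\min(1,\psi_1,\dots,\psi_m)$, with $m\geq0$,
$\psi_i\in C^2(\R^N)$ and
\begin{equation}\label{eq:adm}
\{x\in\oo\ :\ \psi_i(x)=\phi(x)\}\subset P(\psi_i),\qquad i=1,\dots,m.
\end{equation}
The constant $1$ is admissible, and admissible functions are positive on $\oo$.
The minimum of two admissible functions is admissible, because joining the two
lists can only shrink the sets on the left of \eqref{eq:adm}. Set
$$
U(x):=\inf\{\phi(x)\ :\ \phi\text{ admissible}\},\qquad x\in\oo.
$$
Then $0\leq U\leq1$, and $U\in USC(\oo)$ as an infimum of continuous functions.
Moreover:
\begin{itemize}
\item[$(*)$] {\em if $g$ is continuous and $U<g$ on a compact set $C\subset\oo$,
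then $\phi<g$ on $C$ for some admissible $\phi$.}
\end{itemize}
Indeed, the open sets $\{\phi<g\}$, with $\phi$ admissible, cover $C$, and it
suffices to take the minimum over a finite subcover.

\medskip
\noindent{\em Step 1: $U$ is a subsolution of \eqref{eq:DP}.}
Let $\psi$ touch $U$ from above at $\xi\in\oo$. Suppose first that $U(\xi)=0$. If
$\xi\in\partial\Om$, there is nothing to check. If $\xi\in\Om$, then $\psi$ has a
local minimum at $\xi$, so $F[\psi](\xi)\leq F(\xi,0,0,0)=0$ by (H1) and (H2).

Suppose now that $U(\xi)>0$ and, for contradiction, that $F[\psi](\xi)>0$. After
adding a multiple of $|x-\xi|^4$ to $\psi$, we have $U<\psi$ on
$\oo\setminus\{\xi\}$. Since $\xi\in P(\psi)$, this inequality holds on the compact
set $C:=\oo\setminus P(\psi)$. By $(*)$, there is an admissible $\phi$ with
$\phi<\psi$ on $C$, and hence $\phi<\theta\psi$ on $C$ for some $\theta\in(0,1)$.
The points of $\oo$ where $\theta\psi\leq\phi$ thus belong to
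$P(\psi)=P(\theta\psi)$, so $\min(\phi,\theta\psi)$ is admissible. This gives
$U(\xi)\leq\theta\psi(\xi)=\theta U(\xi)$, which is absurd.

\medskip
\noindent{\em Step 2: conclusion.}
By Step 1 and \MP, $U\equiv0$. Hence $(*)$ gives an admissible
$\phi=\min(1,\psi_1,\dots,\psi_m)$ with $\phi<1$ on $\oo$. The finitely many sets
on the left of \eqref{eq:adm} are compact, so there is $\lambda>0$ such that, for
every $i$, $F[\psi_i]>\lambda$ on the $i$-th of them. Therefore the open set
$$
\Om':=\{0<\phi<1\}\cap\bigcap_{i=1}^m
\big\{x\in\cO\ :\ \psi_i(x)>\phi(x)\ \text{ or }\ F[\psi_i](x)>\lambda\big\}
$$
contains $\oo$. Let $\chi$ touch $\phi$ from below at $x\in\Om'$. As $\phi(x)<1$,
we have $\phi(x)=\psi_i(x)$ for some $i$. Then $\chi$ also touches $\psi_i$ from
below at $x$, and (H1) yields
$$
F[\chi](x)\geq F[\psi_i](x)>\lambda\geq\lambda\phi(x)^\alpha.
$$
Thus \eqref{eq:super} holds, and $\mu_1(F,\Om)\geq\lambda>0$.
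\end{proof}

Propositions~\ref{pro:suff} and~\ref{pro:nec} together prove
Theorem~\ref{thm:main}.

\begin{remark}
In \cite[Proposition 3.2]{BCPR}, necessity is derived from the existence of a
nonnegative, nontrivial subsolution at the level $\mu:=\mu_1(F,\Om)$, when this is
finite. The proof above gives that fact too. The operator $G:=F-\mu|r|^\alpha$
satisfies (H1), (H2) and $\mu_1(G,\Om)=0$. The function $U$ built from $G$ is a
subsolution for $G$ by Step 1, and it cannot vanish identically by Step 2.
\end{remark}


\section{A condition for \MP\ in terms of smooth functions}\label{sec:finite}

The proof also yields a characterization of \MP\ that involves only the values of
$F$ over $\oo$, and that holds without (H3) and (H4).

\begin{proposition}\label{pro:finite}
Assume (H1) and (H2). Then \MP\ holds for $F$ in $\Om$ if and only if there are
$\psi_1,\dots,\psi_m\in C^2(\R^N)$, $m\geq1$, such that, for all $x\in\oo$ and all
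$i$,
$$
\psi_i(x)=\min_j\psi_j(x)\quad\Longrightarrow\quad
\psi_i(x)>0\ \text{ and }\ F[\psi_i](x)>0.
$$
\end{proposition}

\begin{proof}
If \MP\ holds, the functions found in Step 2 above have this property. Conversely,
given such functions, let $\phi:=\min_j\psi_j$, which is positive on $\oo$. If a
subsolution $u$ were positive somewhere, $u/\phi$ would attain a maximum $t>0$ at
some $\xi\in\oo$. Choose $i$ with $\psi_i(\xi)=\phi(\xi)$. Then $t\psi_i$ touches
$u$ from above at $\xi$, while $u(\xi)>0$ and
$F[t\psi_i](\xi)=t^\alpha F[\psi_i](\xi)>0$. This contradicts
Definition~\ref{def:MP}.
\end{proof}

\begin{remark}
One smooth function is not always enough, even under (H1)--(H4). Take
$F[u]=|u'|-2xu'$ and $\Om=(-1,1)$. The pair $2+x$, $2-x$ fulfils the condition of
Proposition~\ref{pro:finite}, so \MP\ holds. But a smooth $\psi$ with $F[\psi]>0$
on $[-1,1]$ would satisfy $\psi'(-1)>0>\psi'(1)$. It would then have a critical
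point in $\Om$, where $F[\psi]=0$.
\end{remark}


\end{document}
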